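# Quantum corrections to the semi-classical theory of quantum stochastic resistors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately a classical particle with randomly reset velocity describes the conductance of a dephased fermionic chain between thermal leads. For any length $N$ and dephasing rate $\gamma$, a momentum balance gives two-sided bounds on the transmittance, a sum rule and Ohm's law. We prove that the semi-classical model becomes exact as $\gamma\to0$, uniformly from the crossover regime to $N\to\infty$, and we compute its first quantum correction. The correction multiplies the transmittance at velocity $v$ by $1+c_0\gamma/v$ and lengthens the chain by $2c_0$ sites, with $c_0=1/4-2/(3\pi)$. The diffusive conductance follows in closed form at both weak and strong dephasing. At the band center and in the diffusive limit, the supremum of the semi-classical error over all $\gamma$ is $1-\frac12e^{2\beta(2)/\pi}\simeq10.4\%$, where $\beta(2)$ is Catalan's constant. The transmittance formulas extend to ladders with isotropic noise.

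## I. Introduction

Dephasing is one of the few mechanisms for which the passage from coherent motion to resistive transport can be followed microscopically. The dephased tight-binding chain has been solved with Markovian boundary driving [1,2], and by Bethe ansatz [3,4]. Its bulk dynamics at weak dephasing is described by a kinetic equation [5].

Thermal leads are harder, because they have memory and resolve the energy of the particles. The Keldysh self-energy of the noise is still known exactly [6,7], and so is a formula for the current [8]. Both require the solution of $N$ coupled equations, which for long chains has been obtained numerically. Monitored transport through disordered conductors has also been studied recently [9].

Jin, Ferreira, Bauer, Filippone and Giamarchi [10] found that the conductance of the chain is a dome-shaped function of the chemical potential. They proposed a model of random velocity resets, solved it numerically, and observed agreement to about 10% at the band center. They mentioned Pauli exclusion as a possible source of the discrepancy. This left open whether the model is exact in any limit, how large its error can be, and what function describes the dome.

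In this work, we answer these questions analytically. The main result is Eq. (18), which gives the quantum transmittance one order beyond the semi-classical one, with a relative error that is uniform in the length. The correction comes from wave reflection at the contacts. We also obtain results valid at every $\gamma$, which turn the observed 10% into a sharp constant.

We use two published inputs: the stationary Keldysh equations [7,8] and the solution of a classical half-space problem [11,12]. Everything else is derived below.

Section II defines the quantum and classical problems. Section III presents the results for the chain, Section IV treats ladders, and Section V concludes. The longer proofs are in the appendices.

## II. Model and Methods

We take the infinite chain with unit hopping,
$$H=-\sum_j\big(c^\dagger_{j+1}c_j+{\rm h.c.}\big).\tag{1}$$
The sites $1,\dots,N$ are dephased by
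$$\mathcal L(\rho)=\frac\gamma2\sum_{j=1}^N\big(2\hat n_j\rho\,\hat n_j-\{\hat n_j,\rho\}\big).\tag{2}$$
With this normalization, $\gamma$ is the parameter in the self-energy, the diffusion constant and the reset rate of Ref. [10]. The two remaining half-chains are leads with Fermi functions $f_{L,R}$.

We measure lengths in units of $1/\gamma$, writing $\tau=\gamma N$ and $x_j=\gamma(j-\frac12)$. In the band, $\omega=-2\cos k$ with $0<k<\pi$, and the velocity is $v=2\sin k$. Outside the band we set $v=0$.

### A. Keldysh solution as a random walk

Let $y$ be the root of $y+1/y=-\omega-i0$ with $|y|\le1$. The retarded Green's function of the dephased region, with Hamiltonian $H_S$, is the symmetric matrix
$$\mathcal G(\omega)=\big[\omega-H_S+i\gamma/2+y\,(|1\rangle\langle1|+|N\rangle\langle N|)\big]^{-1}.$$
We define
$$K_{ij}=\gamma\!\int\!\frac{d\omega}{2\pi}|\mathcal G_{ij}|^2,\qquad e^L_j=\int\!\frac{d\omega}{2\pi}\,v|\mathcal G_{j1}|^2,\qquad w_j=\gamma v|\mathcal G_{j1}|^2,\tag{3}$$
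together with $e^R_j=e^L_{N+1-j}$, $\mathcal T_{\rm el}=v^2|\mathcal G_{1N}|^2$ and $\mathcal R_{\rm el}=|1-iv\mathcal G_{11}|^2$. Particle conservation reads
$$\sum_jK_{ij}+e^L_i+e^R_i=1,\qquad \mathcal R_{\rm el}+\mathcal T_{\rm el}+\sum_jw_j=1.\tag{4}$$
The exact stationary densities and current obey [7,8]
$$\begin{aligned}n_i&=(Kn)_i+\int\frac{d\omega}{2\pi}\,v\big(f_L|\mathcal G_{i1}|^2+f_R|\mathcal G_{iN}|^2\big),\\ J&=\int\frac{d\omega}{2\pi}\Big[\mathcal T_{\rm el}(f_L-f_R)+\sum_jw_j(f_L-n_j)\Big].\end{aligned}\tag{5}$$

As in voltage-probe models [13], $K$ is the transition matrix of a random walk. The matrix $A=1-K$ is symmetric and $A^{-1}$ has nonnegative entries. The probability of leaving on the right is $P=A^{-1}e^R$, and $1-P=A^{-1}e^L$ is its mirror image. Eliminating $n$ from Eq. (5) gives
$$J=\int\frac{d\omega}{2\pi}\,\mathcal T(\omega)(f_L-f_R),\qquad \mathcal T=\mathcal T_{\rm el}+w\cdot P.\tag{6}$$
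The zero-temperature conductance is $G(\mu)=\mathcal T(\mu)$. No occupation number enters $\mathcal T$, so the discrepancy found in Ref. [10] is a single-particle effect.

### B. Semi-classical model

Let $\langle\cdot\rangle$ denote the average over the speed $\nu=2\sin k'$, with $k'$ uniform in $(0,\pi)$. In the model of Ref. [10], the displacement between two resets has density
$$\mathcal K(x)=\Big\langle\frac{e^{-|x|/\nu}}{2\nu}\Big\rangle,\qquad \hat{\mathcal K}(q)=(1+4q^2)^{-1/2}.\tag{7}$$
The exit probability solves $\mathcal P=\mathcal K*\mathcal P$ on $(0,\tau)$, with $\mathcal P=0$ for $x<0$ and $\mathcal P=1$ for $x>\tau$. The semi-classical transmittance is
$$\mathcal T_{\rm cl}(\tau,v)=\int_0^\infty s(x)\mathcal P(x)\,dx,\qquad s(x)=\frac{e^{-x/v}}v.\tag{8}$$

## III. Conductance of the one-dimensional resistor

### A. Exact results at any dephasing rate

Let $b^{L,R}$ be defined as $e^{L,R}$, with $v^2$ in place of $v$. Appendix B proves the balance equations
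$$x=Kx+\tau e^R+b^R-b^L,\tag{9}$$
$$v(1+\mathcal R_{\rm el}-\mathcal T_{\rm el})=\tau\mathcal T_{\rm el}+w\cdot x.\tag{10}$$
They are a quantum counterpart of the $K$-integral of radiative transfer [14]. The same algebra underlies the linear density profile of Ref. [1].

Set $u^{L,R}=A^{-1}b^{L,R}$. Since $0\le v\le2$, we have $0\le u^R\le2P$ and $0\le u^L\le2(1-P)$. Equation (9) gives $x=\tau P+u^R-u^L$, and Eq. (10) becomes
$$\tau\mathcal T=v+\big[v\mathcal R_{\rm el}+w\cdot u^L\big]-\big[v\mathcal T_{\rm el}+w\cdot u^R\big].\tag{11}$$
Thus $\tau\mathcal T$ is the incoming velocity minus the mean outgoing velocity. The first bracket lies in $[0,2(1-\mathcal T)]$ and the second in $[0,2\mathcal T]$. For all $N$ and $\gamma$, therefore,
$$\frac{v}{\gamma N+2}\le\mathcal T(\omega)\le\frac{v+2}{\gamma N+2}.\tag{12}$$

The symmetry of $A$ gives
$$\int w\cdot u^L\,d\omega=2\pi\gamma\,(1-P)\cdot b^L=\int v\,w\cdot(1-P)\,d\omega,$$
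and likewise $\int w\cdot u^Rd\omega=\int v\,w\cdot P\,d\omega$. The two brackets in Eq. (11) thus have the same integrals as $v(1-\mathcal T)$ and $v\mathcal T$. This yields the exact sum rule
$$\int_{-2}^2(\gamma N+2v)\,\mathcal T(\omega)\,d\omega=4\pi.\tag{13}$$

To describe long chains, we introduce
$$V={\rm Re}\sqrt{4-(\omega+i\gamma/2)^2},\qquad R=\frac{V-v}{V+v}.\tag{14}$$
Here $R$ is the probability of elastic reflection at a single contact. Appendix C proves that, at any fixed $\gamma>0$ and for some $c>0$,
$$\mathcal T=\frac{h_\gamma(\omega)}{\gamma N+2\ell_\gamma}+O(e^{-cN}),\tag{15}$$
$$h_\gamma=2v\,\frac{V+\bar u(\omega)}{V+v},\qquad \frac4\pi\le\bar u(\omega)\le2.\tag{16}$$
The sum rule fixes $\int h_\gamma d\omega=4\pi$, which reproduces the diffusion constant $D=2/\gamma$. It also gives $\ell_\gamma=\int vh_\gamma\,d\omega/4\pi$. The energy of the leads therefore enters only through a prefactor, and the contacts add a finite, energy-independent length.

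### B. Weak dephasing and the first quantum correction

Fix any $\tau_0,v_0>0$ and let $L=\ln(1/\gamma)$. The next two statements, proved in Appendix E, hold as $\gamma\to0$ uniformly over all $N\ge\tau_0/\gamma$.

First, uniformly over the whole band,
$$\mathcal T=(1-R)\,\mathcal T_{\rm cl}(\tau,v)\,\big[1+O(\sqrt\gamma\,L)\big].\tag{17}$$
Second, uniformly for $v\ge v_0$,
$$\boxed{\;\mathcal T=\mathcal T_{\rm cl}+c_0\gamma\Big(\frac{\mathcal T_{\rm cl}}{v}+2\,\partial_\tau\mathcal T_{\rm cl}\Big)+O\Big(\frac{\gamma^{3/2}L}{\tau}\Big),\quad c_0=\frac14-\frac2{3\pi}.\;}\tag{18}$$
Since $\mathcal T_{\rm cl}$ is of order $1/\tau$, the remainder is a relative error $O(\gamma^{3/2}L)$ at every length. To first order, the correction multiplies $\mathcal T_{\rm cl}$ by $1+c_0\gamma/v$ and replaces $N$ by $N+2c_0$.

The mechanism resembles internal reflection in diffusive optics [15]. The damping $\gamma/2$ is an imaginary potential step, and it reflects particles whose energy is within about $\gamma$ of a band edge. Resets populate these energies whatever the injection energy. Some particles that would escape classically are therefore sent back, and $c_0=\lim_{\gamma\to0}\int R\,d\omega/(2\pi\gamma)$ measures their number.

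For long chains the result becomes explicit. The kernel (7) is that of isotropic scattering in a plane, whose half-space problem is solved [11,12]. Appendix D deduces
$$\mathcal T_{\rm cl}=\frac{h_0}{\tau+2+4/\pi}+O(e^{-c\tau}),\qquad h_0=\sqrt{2+v}\,\exp\Big[\frac1\pi\int_0^k\ln\cot\frac\theta2\,d\theta\Big],\tag{19}$$
and also $\tau\partial_\tau\mathcal T_{\rm cl}\to0$. Because Eq. (18) is uniform in $N$, we may let $N\to\infty$ in it. The quantum dome is then
$$h_\gamma=h_0\Big[1+\frac{c_0\gamma}v+O(\gamma^{3/2}L)\Big],\qquad v\ge v_0.\tag{20}$$
The semi-classical error is thus exactly of order $\gamma$.

At the band edges $h_0$ tends to $\sqrt2$. Slow injection therefore lowers the conductance but does not make it vanish. It vanishes there because of the quantum factor $1-R$ in Eq. (17).

### C. Strong dephasing and the largest error

Equations (4) and (11) give $|\tau\mathcal T-2v|\le(v+2)(1-\mathcal R_{\rm el})$. Moreover $1-\mathcal R_{\rm el}\le2v\|\mathcal G\|\le4v/\gamma$. For all $N$, $\gamma$ and $|\omega|<2$,
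$$\Big|\frac{\gamma N\,\mathcal T(\omega)}{2\sqrt{4-\omega^2}}-1\Big|\le\frac8\gamma.\tag{21}$$
The dome therefore evolves from $h_0$ to the semicircle $2\sqrt{4-\omega^2}$, at constant area.

At the band center, Eq. (19) gives $h_0(0)=2e^{2\beta(2)/\pi}\simeq3.583$. There $V\ge v=2$, so Eq. (16) gives $2+4/\pi\le h_\gamma(0)\le4$ for every $\gamma$. If $h_\gamma(0)<h_0(0)$, the relative error is at most $h_0(0)/(2+4/\pi)-1<0.095$. Otherwise it is at most $1-h_0(0)/4$, and Eq. (21) shows that this value is approached as $\gamma\to\infty$. At zero temperature and $\mu=0$, we conclude that
$$\sup_{\gamma>0}\,\lim_{N\to\infty}\frac{|G_{\rm cl}-G|}{G}=1-\frac12e^{2\beta(2)/\pi}\simeq0.104.\tag{22}$$
This is the sharp form, in the diffusive limit, of the numerical observation of Ref. [10].

## IV. Dephased ladders

Consider $M$ legs with transverse energies $\epsilon_p$. Ref. [10] showed that a noise covariance obeying $\sum_pC_{p_1,p,p,p_2}=\mathcal N\delta_{p_1p_2}$ gives the conductance of $M$ independent chains with rate $\mathcal N\gamma$. The transmittance of the ladder is then $\sum_p\mathcal T(\omega-\epsilon_p)$, and the formulas above apply to each term. At zero temperature,
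$$\lim_{N\to\infty}\mathcal N\gamma N\,G(\mu)=\sum_ph_{\mathcal N\gamma}(\mu-\epsilon_p).\tag{23}$$
At weak dephasing, each band threshold produces a step of height $\sqrt2$, rounded by the factor $1-R$. At strong dephasing, the profile is a sum of $M$ semicircles.

## V. Conclusion and perspectives

The reset model is the leading term of a controlled expansion in the dephasing rate. Its first correction is a contact effect, expressed by Eq. (18) through the classical solution itself. Momentum balance controls the remaining range of $\gamma$ and fixes the largest error at the band center.

We have not obtained $h_\gamma$ in closed form at intermediate $\gamma$, where Eq. (16) only bounds it. It would also be interesting to extend Eq. (18) to anisotropic noise and to current fluctuations, where Pauli exclusion does matter.

## Appendix A: Green's function of the dephased region

Let $z=e^{i\eta-\kappa}$, with $\kappa>0$ and $0<\eta<\pi$, solve $z+1/z=-\omega-i\gamma/2$. Put $\sigma=z-1/z$. Then
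$$\begin{gathered}\omega=-2\cos\eta\cosh\kappa,\qquad\gamma=4\sin\eta\sinh\kappa,\\ V=2\sin\eta\cosh\kappa,\qquad|\sigma|^2=4(\sin^2\eta+\sinh^2\kappa).\end{gathered}\tag{A1}$$
The leads impose $\psi_0=y\psi_1$ and $\psi_{N+1}=y\psi_N$. Matching exponentials gives, for $i\le j$,
$$\mathcal G_{ij}=\frac{z^{j-i}(1+a_i)(1+a_{N+1-j})}{\sigma\,(1-r^2z^{2N})},\qquad a_i=rz^{2i-1},\tag{A2}$$
$$r=\frac{y-z}{1-yz}=-\frac{i\gamma}2\frac{yz}{(1-yz)^2},\qquad|r|\le1.$$

In the band, $y=e^{ik}$ and $\cos k=\cos\eta\cosh\kappa$. It follows that $|1-yz|^2=|z|(V+v)\sin\eta$ and $|y-z|^2=|z|(V-v)\sin\eta$, so $|r|^2=R$. We also find
$$V^2-v^2=4\sinh^2\kappa=\frac{\gamma^2}{V^2-\gamma^2/4},\tag{A3}$$
$$w_j=(1-R)\lambda_j\frac{|1+a_{N+1-j}|^2}{|1-r^2z^{2N}|^2},\qquad\mathcal T_{\rm el}=\frac{(1-R)^2|\sigma|^2|z|^{2N}}{4\sin^2\eta\,|1-r^2z^{2N}|^2}.\tag{A4}$$
Here $\lambda_j=2\sinh\kappa\,|z|^{2j-1}$ satisfies $\sum_{j\ge1}\lambda_j=1$ and $\sum_{j\ge1}\lambda_jx_j=V$.

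For $N\to\infty$, $K$ tends to $K^\infty=K^b+K^L$, where
$$\begin{aligned}K^b_{ij}&=\gamma\int\frac{d\omega}{2\pi}\frac{|z|^{2|i-j|}}{|\sigma|^2},\\ K^L_{ij}&=\gamma\int\frac{d\omega}{2\pi}\frac{|z|^{2|i-j|}}{|\sigma|^2}\big(|1+a_{\min(i,j)}|^2-1\big).\end{aligned}\tag{A5}$$
We denote by $K^R$ the mirror image of $K^L$. The bulk kernel $K^b$ has Fourier symbol $\int_{-\pi}^\pi\frac{dk}{2\pi}\,\gamma/[\gamma+4i\sin(q/2)\sin k]$. In terms of the lattice Laplacian $\Delta$, this says
$$K^b=\big\langle(1-\nu^2\Delta/\gamma^2)^{-1}\big\rangle=(1-4\Delta/\gamma^2)^{-1/2}.\tag{A6}$$

We finally collect estimates for $\gamma\le1$. The symbols $\lesssim$ and $\asymp$ hide constants that depend at most on $\tau_0$ and $v_0$.

With $\delta=||\omega|-2|$, we have $|\sigma|^2=|(\omega+i\gamma/2)^2-4|\asymp(\delta+\gamma)(1+\delta)$. Hence $\int|\sigma|^{-n}d\omega\lesssim\gamma^{1-n/2}$ for $n>2$, while the integral is $O(1+L)$ for $n=2$.

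From $|r|\le1$ we get $|1-z^2|\le2|1-yz|$. Together with $|y/z|\lesssim1$ and $\tanh\kappa=\gamma/2V$, this gives
$$|r|\lesssim\gamma/|\sigma|^2,\qquad|z|^2\le e^{-\gamma/V},\qquad V\le\min(|\sigma|,2.07).\tag{A7}$$
By Eq. (A1), $\sin\eta\ge\tanh\kappa$ holds exactly when $|\omega|\le2$. Therefore
$$\sin\eta\asymp|\sigma|,\ \ \kappa\asymp\gamma/|\sigma|\ \ \text{in the band};\qquad\sinh\kappa\asymp|\sigma|\ \ \text{outside}.\tag{A8}$$

## Appendix B: Proof of the balance equations (9) and (10)

Let $\gamma_n=\gamma$ for $1\le n\le N$, and $\gamma_n=0$ otherwise. For a solution of $(\omega+i\gamma_n/2)\psi_n+\psi_{n+1}+\psi_{n-1}=g_n$, define
$$I_n=2\,{\rm Im}(\bar\psi_n\psi_{n+1}),\qquad Q_n=2|\psi_n|^2-2\,{\rm Re}(\bar\psi_{n-1}\psi_{n+1}).$$
Direct substitution gives
$$\begin{aligned}I_n-I_{n-1}&=-\gamma_n|\psi_n|^2+2\,{\rm Im}(\bar\psi_ng_n),\\ Q_{n+1}-Q_n&=-\tfrac12(\gamma_n+\gamma_{n+1})I_n+2\,{\rm Re}(\bar\psi_{n+1}g_n-\bar\psi_ng_{n+1}).\end{aligned}$$
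Take $g_n=\delta_{ni}$. Sum the second identity over $0\le n\le N$, sum by parts, and use the first. The result is
$$Q_{N+1}-Q_0+\tau I_N+\gamma\sum_{n=1}^Nx_n|\psi_n|^2=-2x_i\,{\rm Im}\,\psi_i+2\,{\rm Re}(\psi_{i+1}-\psi_{i-1}).\tag{B1}$$

Let $\psi_n=\mathcal G_{ni}$, continued into the leads with powers of $y$. Then $Q_0=v^2|\psi_1|^2$, $Q_{N+1}=v^2|\psi_N|^2$ and $I_N=v|\psi_N|^2$. Now integrate over $d\omega/2\pi$. The spectral function $-2\,{\rm Im}\,\mathcal G_{ii}$ integrates to one. The functions $\psi_{i\pm1}$ integrate to zero, being analytic and $O(\omega^{-2})$ in the upper half-plane. This gives Eq. (9).

For a wave incident from the left, $g=0$ and the right side of Eq. (B1) vanishes. Inside the system $\psi_n=iv\mathcal G_{n1}$, so that $\gamma|\psi_n|^2=vw_n$. Also $Q_0=v^2(1+\mathcal R_{\rm el})$, $Q_{N+1}=v^2\mathcal T_{\rm el}$ and $I_N=v\mathcal T_{\rm el}$. This gives Eq. (10).

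## Appendix C: Proof of Ohm's law (15) and of the bounds (16)

Here $\gamma$ is fixed and constants may depend on it. Write $e_j$, $b_j$ and $w_j^\infty=(1-R)\lambda_j$ for the limits of $e_j^L$, $b_j^L$ and $w_j$ as $N\to\infty$. Equations (4) and (9) become $K^\infty1=1-e$ and $K^\infty x=x+b$.

*Exit speeds.* Since $d\omega=v\,dk$, the ratio $b_j/e_j$ is the average of $v$ over $k$ with weight
$$vw_j^\infty=\gamma\,\frac{\varrho^2}{1+\varrho}\,(1+e^{-2\kappa})\,e^{-2\kappa(j-1)},\qquad\varrho=v/V.$$
By Eq. (A3), $\varrho$ increases and $\kappa$ decreases with $v$. The weight is thus increasing in $v$, and Chebyshev's integral inequality gives $4/\pi=\langle\nu\rangle\le b_j/e_j\le2$.

*Half-line solution.* Set $u=\sum_{n\ge0}(K^\infty)^nb$. Since $\sum_n(K^\infty)^ne\le1$, we have $u\le2$. The function $\varphi=x+u$ obeys $K^\infty\varphi=\varphi$.

The survival probability $\chi=1-\sum_n(K^\infty)^ne$ is also invariant under $K^\infty$. For $\varepsilon>0$, the function $\chi-\varepsilon\varphi$ tends to $-\infty$. It cannot have a positive maximum, because every row sum of $K^\infty$ is below one. Hence $\chi=0$, and $4/\pi\le u_j\le2$.

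Extend $u$ by zero to $j\le0$. By Eq. (A5), $K^L_{ij}$ decays exponentially in $\max(i,j)$. So $B=K^bu-u$ decays exponentially in both directions. Equation (A6) gives
$$4\Delta u=(\gamma^2-4\Delta)(B+K^bB).$$
Thus $\Delta u$ decays exponentially. Being bounded, $u_j$ converges exponentially to a limit $\ell_\gamma$.

*Finite chain.* Consider
$$\tilde P_j=\frac{\varphi_j-(u_{N+1-j}-\ell_\gamma)}{\tau+2\ell_\gamma}=1-\tilde P_{N+1-j}.\tag{C1}$$
On the left half of the chain, Eq. (A2) and $K^\infty\varphi=\varphi$ give $A\tilde P-e^R=O(e^{-cN})$. Mirror symmetry gives the same on the right half.

Next, Eq. (4) implies
$$f\cdot Af\ge e_1^Lf_1^2+\sum_jK_{j,j+1}(f_{j+1}-f_j)^2.$$
By Eq. (A2), these coefficients are bounded below uniformly in $N$. Hence $\|A^{-1}\|=O(N^2)$, and $P-\tilde P$ is exponentially small. Equation (6) now gives Eq. (15), with $h_\gamma=w^\infty\cdot\varphi=(1-R)(V+\bar u)$ and $\bar u=\sum_j\lambda_ju_j$. This is Eq. (16).

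## Appendix D: Properties of the classical solution

Let $d(x)=\min(x,\tau-x)$, with $\tau\ge\tau_0$. Values at $0$ and $\tau$ are limits from inside. The density of resets $m$ solves $m=s+\mathcal K*m$ on $(0,\tau)$ and vanishes outside.

*Bounds.* Let $E(x)=e^{-x/3}+e^{-(\tau-x)/3}$. Set $S=4-E$ on $(0,\tau)$ and $S=0$ outside. On the whole line, $\mathcal K*E=(3/\sqrt5)E$. A flight that crosses a boundary overshoots it by an exponential length of mean $\nu\le2$, so the mean of $E$ at its endpoint is at most $3+1$. Hence
$$S-\mathcal K*S\ge(3/\sqrt5-1)\,e^{-d/3}\quad\text{on }(0,\tau).\tag{D1}$$
By positivity of the kernel, $m\lesssim1$ for $v\ge v_0$.

The identity $\mathcal K*x=x$ is the classical version of Eq. (9), with $e^L=\langle e^{-x/\nu}\rangle/2$ and $b^L=\langle\nu e^{-x/\nu}\rangle/2$. The identity $\int_0^\infty xs\,dx=v$ is that of Eq. (10). As in Section III A, they imply $|\tau\mathcal P-x|\le2$ on $(0,\tau)$, and the bounds (12) for $\mathcal T_{\rm cl}$.

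*Regularity.* Call $f$ *regular* if it equals constants $f_-$ and $f_+$ to the left and right of $(0,\tau)$, has jumps $O(1)$ at the endpoints, and obeys
$$|f'|\lesssim\ln(e+1/d),\qquad|f''|\lesssim(1+1/d)\,e^{-d/3}.\tag{D2}$$
Clearly $S$ is regular. We show that $\tau\mathcal P$ is regular, and so is $m$ for $v\ge v_0$.

For either function put $B=\mathcal K*f-f$. By the bounds above, $B$ is $O(1)$ outside the interval. Inside, it equals $0$ or $-s$. Since $(1-4\partial^2)\mathcal K*\mathcal K$ is the delta function,
$$4f''=(1-4\partial^2)(B+\mathcal K*B).$$
The kernel is a Bessel function, $\mathcal K={\rm K}_0(|x|/2)/2\pi$. It is convex on $x>0$, with $\mathcal K,|\mathcal K'|\lesssim e^{-0.4|x|}/|x|$. The exterior part of $B$ therefore contributes $O(e^{-0.4d}/d)$. For the interior part, moving the derivatives onto $s$ produces boundary terms $\mathcal K$ and $\mathcal K'$, and a term $O(e^{-0.4x})$. This proves the bound on $f''$. Finally $|f(x)-f(x')|\lesssim1+|x-x'|$, so $f'$ is $O(1)$ somewhere in the middle third of the interval. Integrating $f''$ gives the bound on $f'$.

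*Two identities.* These are invariance relations of Chandrasekhar's type [14]. Differentiate $\mathcal P=\mathcal K*\mathcal P$ and use $1-\mathcal P(\tau)=\mathcal P(0)$. Then $\partial_x\mathcal P$ and $\partial_\tau\mathcal P$ solve the equation for $m$, with $s$ replaced by $\mathcal P(0)[\mathcal K(x)+\mathcal K(\tau-x)]$ and $-\mathcal P(0)\mathcal K(\tau-x)$ respectively. Pairing with $m$ gives
$$\begin{aligned}\int_0^\tau s\,\partial_x\mathcal P\,dx&=\mathcal P(0)\,[m(0)-s(0)+m(\tau)-s(\tau)],\\ \int_0^\tau s\,\partial_\tau\mathcal P\,dx&=-\mathcal P(0)\,[m(\tau)-s(\tau)].\end{aligned}$$
Integrating Eq. (8) by parts, or differentiating it in $\tau$, we obtain
$$\mathcal T_{\rm cl}=v\,\mathcal P(0)\,[m(0)+m(\tau)],\qquad\partial_\tau\mathcal T_{\rm cl}=-\mathcal P(0)\,m(\tau).\tag{D3}$$
Since $m(0)\ge1/v$, it follows that $\mathcal T_{\rm cl}\ge\mathcal P(0)=\frac12\langle\mathcal T_{\rm cl}(\tau,\nu)\rangle\gtrsim1/\tau$ for every $v$.

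As $\tau\to\infty$, $m$ stays bounded while $\int me^R\,dx\le\mathcal T_{\rm cl}\to0$. Hence $m\to0$ in measure within any fixed distance of the right end. It follows that $m(\tau)=s(\tau)+(\mathcal K*m)(\tau)\to0$, and so $\tau\partial_\tau\mathcal T_{\rm cl}\to0$.

*Long systems.* We quote Eqs. (28), (53), (57), (60), (A.5) and (A.6) of Ref. [12], in our units. The equation $\varphi(x)=\int_0^\infty\mathcal K(x-x')\varphi(x')dx'$ has a solution $\varphi=x+1+2/\pi+O(e^{-x/2})$, with
$$\int_0^\infty s\varphi\,dx=\sqrt{2+v}\;\exp\Big[\frac1\pi\int_0^\infty\frac{{\rm arsinh}(t\sin k)}{1+t^2}\,dt\Big].$$
The last integral vanishes at $k=0$ and has $k$-derivative ${\rm artanh}(\cos k)=\ln\cot(k/2)$. At $k=\pi/2$ it equals $2\beta(2)$. The trial function (C1), built from this $\varphi$, has residual $O(e^{-0.2\tau})$. By Eq. (D1), it differs from $\mathcal P$ by $O(e^{-0.2\tau+\tau/6})$. This gives Eq. (19).

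## Appendix E: Proof of the expansions (17) and (18)

For a regular $f$, write $f_j=f(x_j)$ for $j\in\mathbb Z$, and $d_i=d(x_i)$. For $1\le i\le N$, define the residual
$$\rho_i[f]=(Kf)_i+e^L_if_-+e^R_if_+-(\mathcal K*f)(x_i).$$
We prove that
$$|\rho_i|\lesssim\sqrt\gamma\,e^{-d_i/3},\qquad\sum_i|\rho_i|\lesssim L,\tag{E1}$$
and, for $v\ge v_0$,
$$\sum_im_i\rho_i=c_0\big\{m(0)[f(0)-f_-]+m(\tau)[f(\tau)-f_+]\big\}+O(\sqrt\gamma L).\tag{E2}$$
Split $\rho=\rho^b+\rho^L+\rho^R+\rho^\times$, where
$$\rho_i^b=\sum_{j\in\mathbb Z}K^b_{ij}f_j-(\mathcal K*f)(x_i),\qquad\rho^L_i=\sum_{j\ge1}K^L_{ij}(f_j-f_-).$$
The term $\rho^R$ is the mirror image of $\rho^L$, and $\rho^\times$ is the remainder.

### 1. Bulk term

At fixed $\nu$, the operator in Eq. (A6) has kernel $\tanh(\theta/2)e^{-\theta|i-j|}$, with $2\sinh(\theta/2)=\gamma/\nu$. We compare it with convolution by $e^{-|x|/\nu}/2\nu$ on two functions.

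- On the unit step at $0$, the two operators give $1-e^{-\theta(i-1/2)}/[2\cosh(\theta/2)]$ and $1-e^{-x_i/\nu}/2$.
- To the ramp $(x-\xi)_+$, the convolution adds $\frac\nu2e^{-|x_i-\xi|/\nu}$. The lattice operator adds $\frac\nu2e^{-\theta|i-l|}/\cosh(\theta/2)$ when $\xi=x_l$, and the linear interpolation of these values for other $\xi$.

For $\nu\ge\gamma$, we have $\theta=(\gamma/\nu)[1+O(\gamma^2/\nu^2)]\ge0.96\gamma/\nu$. The two differences are then bounded by constants times $(\gamma/\nu)^2e^{-0.9x_i/\nu}$ and $(\gamma^2/\nu)e^{-0.9|x_i-\xi|/\nu}$. For $\nu<\gamma$, these bounds hold with $\nu$ replaced by $\gamma$. Averaging over $\nu$ gives $\gamma^2e^{-0.4x_i}/x_i$ for the step and $\gamma^2Le^{-0.4|x_i-\xi|}$ for the ramp.

Now make $f$ constant on $(0,x_1]$ and on $[x_N,\tau)$. This leaves the $f_j$ unchanged and alters $(\mathcal K*f)(x_i)$ by $O(\gamma^2L^2e^{-d_i/3})$. The new function is a constant, two steps, two ramps of slope $O(L)$, and a superposition of ramps with density $f''$ on $(x_1,x_N)$. Equation (D2) gives
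$$|\rho^b_i|\lesssim\gamma^2(L^2+1/d_i)\,e^{-d_i/3},\qquad\sum_i|\rho_i^b|\lesssim\gamma L^2.$$
This is negligible in Eqs. (E1) and (E2).

### 2. Terms involving both contacts

Adding a constant to $f$ changes none of the residuals. We may thus take $f_-=0$ and $|f|\lesssim\tau$. Then
$$\rho^\times_i=\sum_{j=1}^N(K-K^b-K^L-K^R)_{ij}f_j+f_+\Big[e^R_i-e_{N+1-i}-\sum_{j>N}K^L_{ij}\Big],$$
with $e_j$ as in Appendix C. Equation (A7) gives $|z|^{2N}\le e^{-0.4\tau}e^{-0.17\tau_0/|\sigma|}$. The last factor absorbs any negative power of $|\sigma|$ near the band edges.

By Eq. (A2), the matrix in the first sum is bounded by a constant times $\gamma\int|r|^2|z|^{2N}|\sigma|^{-2}d\omega\lesssim\gamma^3e^{-0.4\tau}$. Up to $O(\gamma^2e^{-0.4\tau})$, the bracket equals
$$\int\frac{d\omega}{2\pi}|z|^{2(N+1-i)}\big(|1+a_i|^2-1\big)\,\Xi,\qquad\Xi=\frac v{|1-yz|^2}-\frac{\gamma}{|\sigma|^2(1-|z|^2)}.$$
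In the band, $\Xi=(4\sinh^2\kappa/|\sigma|^2-R)/(2|z|\sin\eta)$. Outside it, $v=0$. In both cases Eq. (A8) gives $|\Xi|\lesssim\gamma(|\sigma|^{-2}+|\sigma|^{-3})$. The factor multiplying $\Xi$ is $O(|r||z|^{2N})$. Altogether $|\rho^\times_i|\lesssim\gamma^2\tau^2e^{-0.4\tau}$, which is again negligible.

### 3. Contact terms

Let $n=\max(i,j)$. We have $|f_j-f_-|\lesssim1+x_n$. Equations (A5) and (A7) give
$$|K^L_{ij}|\lesssim\gamma^2\!\int\frac{|z|^{2n-1}}{|\sigma|^4}d\omega,\qquad|z|^{2n-1}(1+x_n)\lesssim e^{-x_n/3}e^{-\kappa(2n-1)/4}.$$
Summing and using Eq. (A8), we find
$$|\rho_i^L|\lesssim e^{-x_i/3}\gamma^2\!\int\!\frac{d\omega}{|\sigma|^4\kappa}\lesssim\sqrt\gamma\,e^{-x_i/3},\qquad\sum_i|\rho^L_i|\lesssim\gamma^2\!\int\!\frac{d\omega}{|\sigma|^4\kappa^2}\lesssim L.$$
This completes the proof of Eq. (E1).

For Eq. (E2), put $F_{ij}=m_i(f_j-f_-)-m(0)[f(0)-f_-]$ for all $i,j\ge1$. By Eq. (D2), $|F_{ij}|\lesssim Lx_n(1+x_n)$. The same bound holds for the total variation of $F$ in the smaller index at fixed $n$. We estimate $\sum_{ij}K^L_{ij}F_{ij}$ in three parts, writing $|1+a|^2-1=|a|^2+2\,{\rm Re}\,a$.

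- Frequencies outside the band give at most $L\gamma^2\int|r||\sigma|^{-2}\kappa^{-3}d\omega\lesssim L\gamma^3\int(|\sigma|^{-4}+|\sigma|^{-7})d\omega$.
- In the band, the term $|a|^2$ gives at most $L\gamma^2\int|r|^2|\sigma|^{-2}\kappa^{-3}d\omega\lesssim L\gamma\int|\sigma|^{-3}d\omega$.
- In the band, $|z|^{2|i-j|}a_l=r|z|^{2n-1}e^{i\eta(2l-1)}$, where $l=\min(i,j)$. Partial sums of this phase are at most $1/\sin\eta$. Summation by parts in $l$ bounds the term ${\rm Re}\,a$ by $L\gamma^2\int|r||\sigma|^{-3}\kappa^{-2}d\omega\lesssim L\gamma\int|\sigma|^{-3}d\omega$.

Each part is $O(\sqrt\gamma L)$.

It remains to compute $\sum_{ij}K^L_{ij}$. From $K^\infty1=1-e$, we have $\sum_{j\ge1}K^L_{ij}=\sum_{j\le0}K^b_{ij}-e_i$. Summing over $i\ge1$ gives
$$\sum_{ij}K^L_{ij}=\Big\langle\frac{\nu^2}{2\gamma\sqrt{\nu^2+\gamma^2/4}}\Big\rangle-\int_{-2}^2\frac{1-R}{2\pi\gamma}\,d\omega=\int_{-2}^2\frac{R\,d\omega}{2\pi\gamma}+O(\gamma L).$$
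In terms of $\varrho=v/V$, we have $R=(1-\varrho)/(1+\varrho)$. Equation (A3) gives
$$2-|\omega|=\frac{\gamma\varrho^2}{4\sqrt{1-\varrho^2}}+O\Big(\frac{\gamma^2}{1-\varrho^2}\Big),$$
and $1-\varrho\asymp\gamma^2$ at $\omega=0$. Integrating by parts over both halves of the band,
$$\int_{-2}^2R\,d\omega=\gamma\int_0^1\frac{\varrho^2\,d\varrho}{(1+\varrho)^2\sqrt{1-\varrho^2}}+O(\gamma^2L)=\gamma\Big(\frac\pi2-\frac43\Big)+O(\gamma^2L).$$
Thus $\sum_{ij}K^L_{ij}=c_0+O(\gamma L)$. Adding the right contact proves Eq. (E2).

### 4. From the residual to the transmittance

Equations (D1) and (E1) give $(AS)_i\gtrsim e^{-d_i/3}$ for small $\gamma$. Since $A^{-1}$ is nonnegative and $S\le4$,
$$\|A^{-1}g\|_\infty\lesssim\max_i\,e^{d_i/3}|g_i|,\tag{E3}$$
uniformly in $N$. By definition, $P-\mathcal P=A^{-1}\rho[\mathcal P]$. As $\tau\mathcal P$ is regular, $|P_j-\mathcal P_j|\lesssim\sqrt\gamma/\tau$.

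*Proof of Eq. (17).* In Eq. (A4), replace $w_j$ by $(1-R)\lambda_j$ and $\mathcal T_{\rm el}$ by $(1-R)|z|^{2N}$. Every neglected term carries $|z|^{2N}$, and $\mathcal T/(1-R)$ changes by $O(\gamma e^{-\tau/3})$. Hence
$$\frac{\mathcal T}{1-R}=\sum_{j\ge1}\lambda_j\mathcal P_j+O(\sqrt\gamma/\tau).$$
The weight $\lambda_j$ is the integral of $e^{-x/v'}/v'$ over the $j$th cell, with $v'=\gamma/2\kappa$. By Eq. (D2), the sum equals $\mathcal T_{\rm cl}(\tau,v')+O(\gamma L/\tau)$.

Equations (A3) and (A8) give $|v'-v|\lesssim\sqrt\gamma$. Since $\mathcal T_{\rm cl}(\tau,v)=\int_0^\infty e^{-t}\mathcal P(vt)\,dt$, replacing $v'$ by $v$ costs $O(\sqrt\gamma L/\tau)$. The bound $\mathcal T_{\rm cl}\gtrsim1/\tau$ then gives Eq. (17).

*Proof of Eq. (18).* For $v\ge v_0$, we have $r=O(\gamma)$ and $2\kappa=\gamma/v+O(\gamma^3)$. Equation (A4) becomes
$$w_j=\gamma s(x_j)\,(1+2\,{\rm Re}\,a_{N+1-j})+O(\gamma^3e^{-x_j/3}),\qquad\mathcal T_{\rm el}=e^{-\tau/v}+O(\gamma^2e^{-\tau/3}).$$
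After summation by parts, the oscillating term contributes $O(\gamma^2e^{-\tau/3})$ to $w\cdot\mathcal P$. The remaining sum is a midpoint rule for Eq. (8), so Eq. (D2) gives
$$\mathcal T_{\rm el}+w\cdot\mathcal P=\mathcal T_{\rm cl}+O(\gamma^2L/\tau).$$

Next, $A(A^{-1}w-\gamma m)=w-\gamma s+\gamma\rho[m]$. Equations (E1) and (E3) imply $\|A^{-1}w-\gamma m\|_\infty\lesssim\gamma^{3/2}$. Using the symmetry of $A$, and then Eqs. (E1) and (E2) for $f=\tau\mathcal P$, we obtain
$$w\cdot(P-\mathcal P)=(A^{-1}w)\cdot\rho[\mathcal P]=c_0\gamma\,\mathcal P(0)\,[m(0)-m(\tau)]+O(\gamma^{3/2}L/\tau).$$
By Eq. (D3), $\mathcal P(0)[m(0)-m(\tau)]=\mathcal T_{\rm cl}/v+2\partial_\tau\mathcal T_{\rm cl}$. Adding the last two displayed equations proves Eq. (18).

## References

[1] M. Žnidarič, J. Stat. Mech. (2010) L05002.

[2] X. Turkeshi and M. Schirò, Phys. Rev. B **104**, 144301 (2021).

[3] M. V. Medvedyeva, F. H. L. Essler and T. Prosen, Phys. Rev. Lett. **117**, 137202 (2016).

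[4] T. Ishiyama, K. Fujimoto and T. Sasamoto, arXiv:2501.07095 and arXiv:2504.06989.

[5] X. Cao, A. Tilloy and A. De Luca, SciPost Phys. **7**, 024 (2019).

[6] P. E. Dolgirev, J. Marino, D. Sels and E. Demler, Phys. Rev. B **102**, 100301 (2020).

[7] T. Jin, J. S. Ferreira, M. Filippone and T. Giamarchi, Phys. Rev. Research **4**, 013109 (2022).

[8] J. Ferreira, T. Jin, J. Mannhart, T. Giamarchi and M. Filippone, Phys. Rev. Lett. **132**, 136301 (2024); arXiv:2306.16452.

[9] J. Sánchez Fernán, J. Tworzydło and C. W. J. Beenakker, arXiv:2605.22701.

[10] T. Jin, J. Ferreira, M. Bauer, M. Filippone and T. Giamarchi, Phys. Rev. Research **5**, 013033 (2023); arXiv:2206.13985.

[11] G. Bal, V. Freilikher, G. Papanicolaou and L. Ryzhik, Phys. Rev. B **62**, 6228 (2000).

[12] E. d'Eon and M. M. R. Williams, *Isotropic scattering in a Flatland half-space*, arXiv:1802.02120.

[13] J. L. D'Amato and H. M. Pastawski, Phys. Rev. B **41**, 7411 (1990).

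[14] S. Chandrasekhar, *Radiative Transfer* (Dover, 1960).

[15] M. C. W. van Rossum and Th. M. Nieuwenhuizen, Rev. Mod. Phys. **71**, 313 (1999).
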